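\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\pii}{{{\mathbb P}^2}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scq}{\mathscr{Q}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}

\begin{document}

\title[Plane restrictions of stable rank 3 bundles]{Plane restrictions of
stable rank 3 vector bundles on $\mathbb{P}^3$ with $c_1 = 0$, $c_2 = 3$:
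a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coand\u{a} determined the stable rank 3 vector bundles on the projective
3-space with $c_1 = 0$, $c_2 = 3$ whose restriction to a general plane is not
stable. We give a short proof of his theorem. A differentiation and a degree
count reduce the problem to three values of $c_3$, and each of them is settled
by one direct argument. We need neither the spectrum, nor Beilinson monads,
nor any list of normal forms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over an algebraically closed field $k$ of characteristic 0, a stable vector
bundle of small rank on $\piii$ usually remains stable on a general plane.
Barth \cite{ba} found the exceptions in rank 2. Ein, Hartshorne and Vogelaar
\cite{ehv} found them in rank 3, apart from the case $c_1 = 0$, $c_2 = 3$.
That case was settled by Coand\u{a} \cite{co}, as follows.

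\begin{theorem}[Coand\u{a}]\label{T:main}
Consider a stable vector bundle $E$ of rank $3$ on $\piii$, with Chern classes
$c_1 = 0$, $c_2 = 3$, $c_3 \geq 0$.

\emph{(a)} Suppose that $E_H$ has a non-zero section for each plane $H$. Then
$c_3 = 6$ and, for a suitable plane $H_0$, $E$ is an extension
\begin{equation}\label{E:ext}
0 \lra \Omega_\piii(1) \lra E \lra \sco_{H_0}(-2) \lra 0\, .
\end{equation}

\emph{(b)} Suppose that $E_H^\vee$ has a non-zero section for each plane $H$.
Then, in suitable coordinates, either
\begin{enumerate}
\item[(i)] $c_3 = 6$ and
$E \simeq \Cok(\alpha \colon 3\sco_\piii(-2) \ra 6\sco_\piii(-1))$, where
\[
\alpha^{\mathrm t} =
\begin{pmatrix}
X_0 & X_1 & X_2 & X_3 & 0 & 0\\
0 & X_0 & X_1 & X_2 & X_3 & 0\\
0 & 0 & X_0 & X_1 & X_2 & X_3
\end{pmatrix}, \quad \text{or}
\]
\item[(ii)] $c_3 = 2$ and $E$ is the cohomology of a monad
\[
0 \lra \sco_\piii(-2) \overset{\alpha}{\lra} 6\sco_\piii
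\overset{\beta}{\lra} 2\sco_\piii(1) \lra 0\, ,
\]
where $\alpha^{\mathrm t} =
(X_2^2,\, X_3^2,\, -X_0X_2,\, -X_1X_3,\, X_0^2,\, X_1^2)$ and
\[
\beta =
\begin{pmatrix}
X_0 & a_1X_1 & X_2 & a_1X_3 + a_3X_1 & 0 & a_3X_3\\
0 & b_1X_1 & X_0 & b_1X_3 + b_3X_1 & X_2 & b_3X_3
\end{pmatrix}
\]
for some $a_1, a_3, b_1, b_3 \in k$ with $a_1b_3 - a_3b_1 \neq 0$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the one in \cite{co}. It lists the
possible spectra of $E$ and works out monads for them one at a time. It uses
\cite[Props.~6.4 and 7.4]{ehv}, three normal forms for the 4-dimensional
subspaces of $\bigwedge^2k^4$ when $c_3 = 2$, seven normal forms for
$2 \times 3$ matrices of linear forms when $c_3 = 4$, and a theorem of
Vall\`{e}s \cite{val} when $c_3 = 6$. The proof below uses none of this, and
no result of \cite{co}. The five older facts that it does quote are stated in
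Remark~\ref{R:quoted}; they are used in \cite{co} as well. We do not discuss
the results of \cite{co} on moduli spaces.

Here is the plan. Suppose that $F = E^\vee$ has a section on every plane and is
not an extension of the type \eqref{E:ext}. Multiplication by a linear form
$h \colon \tH^1(F(-1)) \ra \tH^1(F)$ is then a singular square matrix of size
$3 + c_3/2$. Generically, its kernel and the kernel of its transpose are
spanned by polynomial vectors $\xi(h)$ and $\eta(h)$. By differentiating the
identity $h\xi(h) = 0$ we find, in the general plane, a line $L$ with
$\tH^1(F_L) \neq 0$. These lines do not lie in a fixed plane, and this forces
$\deg \xi \geq 1$ and $\deg \eta \geq 2$. Hence $c_3 \geq 2$, which proves
(a) and disposes of $c_3 = 0$ at the same time. If $c_3 = 2$ then $\xi$ is
linear and gives an involution of the space of linear forms, whose eigenspaces
are $\langle X_0, X_2\rangle$ and $\langle X_1, X_3\rangle$. The case
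$c_3 = 4$ is excluded because a map with finite fibres from a cubic curve to
$\pii$ contracts too few subschemes of length 2. If $c_3 = 6$ then $\alpha$
turns out to be a multiplication in the function field of a curve.

Several ideas come from earlier work. The differentiation is that of Strano's
lemma \cite{st} and of the Socle Lemma of Huneke and Ulrich \cite{hu}. The
lines $L$ were obtained in another way in \cite{ehv}, and Ellia and Gruson
\cite{eg} use similar lines in rank 2. From \cite{co} we take the idea of
bounding the degrees of the kernel and cokernel of the above matrix, the
secants of a cubic curve for $c_3 = 4$, the search for infinitely many
unstable planes for $c_3 = 6$, and some routine steps concerning monads and
morphisms from $\Omega_\piii(1)$. The end of Section~\ref{S:c36} reproves a
special case of Vall\`{e}s' theorem. It views unstable planes as decomposable
tensors, as in \cite{ao}, and follows Bachoc, Serra and Z\'{e}mor
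\cite[\S 2]{bsz} for the last step. The simplification comes mainly from the
uniform bounds of Proposition~\ref{P:degrees}, the involution of
Section~\ref{S:c32}, and the dimension count of Section~\ref{S:c34}.

\vskip2mm

\noindent
{\bf Notation.}\quad (i) $\piii$ is the space of lines in $V = k^4$ and
$S = k[X_0, \ldots , X_3]$, so that $S_1 = V^\vee$. The planes defined by
non-zero forms $h, h_0 \in S_1$ are called $H, H_0$. For a line $L$,
$I_L \subset S_1$ is the 2-dimensional space of linear forms vanishing on $L$.

(ii) A subscript, as in $F_H$ or $F_L$, denotes restriction. We write
$\h^i = \dim \tH^i$ and $\tH^i_\ast(F) = \bigoplus_l \tH^i(F(l))$. Stability
means slope stability.

(iii) A homogeneous polynomial map between vector spaces is \emph{primitive}
if it is non-zero and its coordinates have no non-constant common factor.

\section{Preliminaries}\label{S:prelim}

We first state the results that we quote and fix the setting. Then we construct
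the map $\xi$ and the lines $L$.

\begin{remark}\label{R:quoted}
In (A) and (B), $F$ is a stable rank 3 bundle on $\piii$ with $c_1 = 0$.

(A) (Spindler \cite{sp2}; \cite[Cor.~3.5]{ehv}.) For general $H$,
$\h^0(F_H) \leq 1$. In particular $\tH^0(F_H(l)) = 0$ for $l < 0$.

(B) (\cite[Prop.~5.1]{ehv}.) If $\tH^0(F_H) \neq 0$ for all planes and
$\tH^0(F_H^\vee(-1)) \neq 0$ for some plane, then $F$ is an extension
$0 \ra \Omega_\piii(1) \ra F \ra \sco_{H_0}(1 - c_2) \ra 0$, for some plane
$H_0$.

(C) (Grauert--M\"{u}lich--Spindler; \cite[Ch.~II, Thm.~2.1.4]{oss}.) If a
bundle $G$ on $\pii$ has generic splitting type $a_1 \geq \cdots \geq a_r$ and
$a_1 - a_2 \geq 2$, then $\tH^0(G(-a_1)) \neq 0$.

(D) (Bilinear Map Lemma; \cite[Lemma~5.1]{ha}.) Let $P \times Q \ra R$ be a
bilinear map of $k$-vector spaces, with $P$, $Q$ non-zero and finite
dimensional. If $pq \neq 0$ for all $p \neq 0$, $q \neq 0$, then the products
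$pq$ span a space of dimension at least $\dim P + \dim Q - 1$.

(E) (Horrocks; see \cite{bh}.) Any bundle $F$ on $\piii$ is the cohomology of a
monad $0 \ra A \ra B \ra C \ra 0$ of direct sums of line bundles, whose
matrices have no non-zero constant entry, and such that
\[
\tH^1_\ast(F) \simeq \Cok(\tH^0_\ast(B) \ra \tH^0_\ast(C)), \quad
\tH^1_\ast(F^\vee) \simeq \Cok(\tH^0_\ast(B^\vee) \ra \tH^0_\ast(A^\vee)).
\]
Thus the summands of $C$ and $A^\vee$ correspond to minimal generators of these
modules.
\end{remark}

\begin{remark}\label{R:setting}
From now on $E$ is a stable rank 3 bundle on $\piii$ with $c_1 = 0$, $c_2 = 3$
and $c_3 = c_3(E)$ \emph{of any sign}. We put
\[
F := E^\vee, \qquad M := \tH^1_\ast(F), \qquad m := \dim M_{-2}\, .
\]
By stability $\tH^0(E) = \tH^0(F) = 0$, and by Riemann--Roch
$\chi(E) = -3 + c_3/2$ and $\chi(F) = -3 - c_3/2$. Except in
Corollary~\ref{C:parta}, \emph{we assume throughout that}
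\begin{equation}\tag{$\ast$}
\tH^0(F_H) \neq 0 \quad \text{and} \quad \tH^0(E_H(-1)) = 0 \quad
\text{for every plane } H.
\end{equation}
By Serre duality, $\tH^2(F_H(l)) = 0$ for all $H$ and all $l \geq -2$. For
general $H$, (A), duality and Riemann--Roch on $H$ give
\begin{equation}\label{E:numbers}
\begin{gathered}
\h^0(F_H) = \h^1(F_H) = 1, \qquad \h^1(F_H(-1)) = \h^1(F_H(-2)) = 3,\\
\h^1(F_H(-3)) = \h^1(E_H) = \h^0(E_H) \leq 1.
\end{gathered}
\end{equation}
For any $H$ and $l \leq 0$ we have an exact sequence
\begin{multline}\label{E:les}
0 \lra \tH^0(F_H(l)) \lra M_{l-1} \overset{h}{\lra} M_l
\overset{r_l}{\lra} \tH^1(F_H(l))\\
\lra \tH^2(F(l-1)) \overset{h}{\lra} \tH^2(F(l))\, ,
\end{multline}
whose last map is onto if $l \geq -2$. So a general $h$ is injective on $M_l$
for $l \leq -2$ and has a 1-dimensional kernel on $M_{-1}$.
\end{remark}

\begin{lemma}\label{L:nosocle}
Let $H$ be a general plane.

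\emph{(a)} If $l \leq -2$, no non-zero element of $\tH^1(F_H(l))$ is killed by
$S_1$.

\emph{(b)} If $r_l = 0$ for some $l \leq -1$, then $M_i = 0$ for all
$i \leq l$.
\end{lemma}

\begin{proof}
(a) By the Euler sequence, an element killed by $S_1$ comes from
$\tH^0(F_H \otimes \mathrm{T}_H(l))$. This space embeds into
$\tH^0(F_H \otimes \mathrm{T}_H(-2)) = \tH^0(F_H \otimes \Omega_H(1))$, which is
the kernel of $\tH^0(F_H) \otimes \tH^0(\sco_H(1)) \ra \tH^0(F_H(1))$. The
kernel is zero since $\h^0(F_H) = 1$.

(b) By (a) and descending induction, $r_i = 0$ for all $i \leq l$. Hence
$M_i = hM_{i-1}$ for $i \leq l$, while $M_i = 0$ for $i \ll 0$.
\end{proof}

\begin{lemma}\label{L:h2}
One has $\tH^2(F(l)) = 0$ for $l \geq -1$. If $m > 0$, the same holds for
$l = -2$.
\end{lemma}

\begin{proof}
Suppose that $\tH^2(F(l)) \neq 0$, with $l = -1$ or $-2$. The last map of
\eqref{E:les} is onto for every $h \neq 0$. Applying (D) to its transpose we
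get $\h^2(F(l-1)) \geq \h^2(F(l)) + 3$. For general $H$, $\h^1(F_H(l)) = 3$, so
$r_l = 0$, and $M_l = 0$ by Lemma~\ref{L:nosocle}(b). As $M_{-1} \neq 0$, this
settles $l = -1$ and $l = -2$. For $l \geq 0$, $\tH^2(F(l))$ is a quotient of
$\tH^2(F(l-1))$.
\end{proof}

\begin{lemma}\label{L:socle}
There is a primitive map $\xi \colon S_1 \ra M_{-1}$ with $h\xi(h) = 0$ for all
$h$, such that, for general $h$, the element $r_{-1}(\xi(h))$ of
$\tH^1(F_H(-1))$ is non-zero and is killed by $S_1$.
\end{lemma}

\begin{proof}
Let $n \geq 1$ be the largest integer such that $h^n \colon M_{-n} \ra M_0$ is
injective for no $h$. Solving a linear system over the field of rational
functions of $h$, we find a primitive map $\xi \colon S_1 \ra M_{-n}$ with
$h^n\xi(h) = 0$. Let $h$ be general. By the maximality of $n$,
$\xi(h) \notin hM_{-n-1}$, that is, $r_{-n}(\xi(h)) \neq 0$.

Differentiating in the direction $\ell \in S_1$ gives
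\[
h^{n-1}x = 0, \quad \text{where} \quad
x := n\ell\, \xi(h) + h\, (\partial_\ell\xi)(h) \in M_{1-n}\, .
\]
If $n = 1$ then $x = 0$. If $n \geq 2$, the kernel of $h^{n-1}$ on $M_{1-n}$ has
dimension at most 1 and contains $h\xi(h) \neq 0$, so $x \in kh\xi(h)$. In both
cases $\ell\xi(h) \in hM_{-n}$. Thus $S_1$ kills $r_{-n}(\xi(h))$, and $n = 1$
by Lemma~\ref{L:nosocle}(a).
\end{proof}

\begin{lemma}\label{L:line}
The general plane $H$ contains a line $L = L_H$ with the following properties.

\emph{(a)} The pairing $S_1 \times \tH^1(F_H(-1)) \ra \tH^1(F_H) \simeq k$ has
left kernel $I_L$, and its right kernel is spanned by $r_{-1}(\xi(h))$.

\emph{(b)} $F_L$ has splitting type $(1,1,-2)$ or $(2,0,-2)$.

\emph{(c)} If $H_0$ is any fixed plane, then $L_H \not\subset H_0$ for general
$H$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{L:socle} the pairing has rank at most 2. Its left kernel
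contains $h$. If the rank were smaller than 2, this kernel would contain all
the linear forms vanishing at some point $y \in H$. But the Koszul complex of
$y$ in $H$ gives surjections
\[
2\tH^1(F_H(-1)) \lra \tH^1(\sci_{y,H} \otimes F_H) \lra \tH^1(F_H)\, ,
\]
because $\tH^2(F_H(-2)) = 0$. So the rank is 2, and the left kernel defines $L$.

(b) By (a) and the sequence $0 \ra F_H(-1) \ra F_H \ra F_L \ra 0$, one has
$\h^1(F_L) = 1$. Besides the two stated types this allows only $(3,-1,-2)$,
which is excluded by $\h^0(F_L(-2)) \leq \h^1(F_H(-3)) \leq 1$.

(c) A general plane meets $H_0$ in a general line of $H_0$. If that line were
as in (b), then (C) applied to $E_{H_0}$ would give
$\tH^0(E_{H_0}(-2)) \neq 0$, contrary to $(\ast)$.
\end{proof}

\section{The case $c_3 \leq 0$}\label{S:c30}

We show here that $(\ast)$ cannot hold when $c_3 \leq 0$. This yields part (a)
of the theorem, and then one monad for all the remaining cases.

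\begin{remark}\label{R:eta}
By Lemma~\ref{L:h2} and \eqref{E:les}, $M_{-1}$ and $M_0$ have the same
dimension
\begin{equation}\label{E:d}
d = 3 + c_3/2 = m + 3 - \h^2(F(-2))\, .
\end{equation}
The $d \times d$ matrix of $h \colon M_{-1} \ra M_0$ is linear in $h$ and has
corank $\h^0(F_H)$, which is generically 1. Let $\eta \colon S_1 \ra M_0^\vee$ be
a primitive map such that $\eta(h)$ vanishes on $hM_{-1}$, and put
$a := \deg \xi$, $b := \deg \eta$. We make three observations.

(i) The adjugate of the matrix equals $f(h)\, \xi(h) \otimes \eta(h)$ for a
rational function $f \neq 0$. Since $\xi$ and $\eta$ are primitive, $f$ is a
polynomial. Hence $a + b \leq d - 1$. Moreover $\h^0(F_{H_0}) \geq 2$ whenever
$h_0 \neq 0$ and $\eta(h_0) = 0$.

(ii) For general $h$, $\eta(h)$ is a non-zero multiple of
$r_0 \colon M_0 \ra \tH^1(F_H) \simeq k$. By Lemma~\ref{L:line}(a), the pairing
\[
\langle \ell , x \rangle_h := \eta(h)(\ell x), \qquad \ell \in S_1,\
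x \in M_{-1},
\]
has right kernel $k\xi(h) \oplus hM_{-2}$, of dimension $m + 1$. Its left kernel
contains $I_{L_H}$. It equals $I_{L_H}$ if $\tH^2(F(-2)) = 0$, since $r_{-1}$ is
then onto.

(iii) Fix a general $h$ and let $L = L_H$. For $\ell \in I_L$, both $\eta(\ell)$
and $\eta(h)$ vanish on $\ell M_{-1}$. This is a hyperplane of $M_0$ for
$\ell = h$, hence for general $\ell \in I_L$. So the restriction of $\eta$ to
$I_L$ is $\eta(h)$ times a binary form of degree $b$. If $b \geq 1$, it follows
that $\eta(h_0) = 0$ for some non-zero $h_0 \in I_L$.
\end{remark}

\begin{proposition}\label{P:degrees}
One has $a \geq 1$, $b \geq 2$, $\tH^2(F(-2)) = 0$ and
$c_3 = 2m \in \{2, 4, 6\}$.
\end{proposition}

\begin{proof}
Suppose that $a = 0$. Then $S_1$ kills the constant $\xi \in M_{-1}$, and the
Euler sequence gives a non-zero morphism $\Omega_\piii(1) \ra F$. If its image
had rank 1 or 2, the stability of the two bundles would put the slope of the
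image strictly between $-1/3$ and $0$, which is impossible. So its determinant
is a non-zero linear form $h_0$. On a line $L \not\subset H_0$, $F_L$ then
contains $2\sco_L \oplus \sco_L(-1)$ with a quotient of finite length, whence
$\tH^1(F_L) = 0$. This contradicts Lemma~\ref{L:line}(b),(c). Thus $a \geq 1$
and $d \geq 2$.

Suppose that $b = 0$. Then the constant $\eta$ vanishes on $S_1M_{-1}$, so
$d = m + 1$ by Remark~\ref{R:eta}(ii). In particular $m > 0$, and then
$d = m + 3$ by Lemma~\ref{L:h2} and \eqref{E:d}, a contradiction. Thus
$b \geq 1$ and $d \geq 3$. It follows that $\tH^2(F(-2)) = 0$: use \eqref{E:d}
if $m = 0$ and Lemma~\ref{L:h2} if $m > 0$.

Suppose that $b = 1$. By Remark~\ref{R:eta}(iii) we can fix $h_0 \neq 0$ with
$\eta(h_0) = 0$. Polarizing the identity $\eta(h)(hx) = 0$, we get
\[
\eta(h)(h_0x) = -\eta(h_0)(hx) = 0 \quad \text{for all } h \in S_1,\
x \in M_{-1}.
\]
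By Remark~\ref{R:eta}(ii), $L_H \subset H_0$ for general $H$, contrary to
Lemma~\ref{L:line}(c). Thus $b \geq 2$ and $d \geq 4$.

Now \eqref{E:d} gives $c_3 = 2m \geq 2$. Finally, \eqref{E:les} with $l = -2$
gives
\begin{equation}\label{E:3-m}
\h^1(E(-1)) = \h^2(F(-3)) = 3 - m\, ,
\end{equation}
so $m \leq 3$.
\end{proof}

\begin{corollary}\label{C:parta}
Theorem~\emph{\ref{T:main}(a)} is true, and the hypotheses of
Theorem~\emph{\ref{T:main}(b)} imply $(\ast)$.
\end{corollary}

\begin{proof}
An extension \eqref{E:ext} has Euler characteristic 0, so its third Chern class
is 6. In both parts of the theorem $c_3(E^\vee) \leq 0$. In (a),
Proposition~\ref{P:degrees} shows that $(\ast)$ fails when the roles of $E$ and
$E^\vee$ are exchanged. So $\tH^0(E^\vee_H(-1)) \neq 0$ for some plane, and (B)
gives \eqref{E:ext}. In (b), $E^\vee$ is not an extension of that type, so (B)
gives $(\ast)$.
\end{proof}

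\begin{lemma}\label{L:monad}
The module $M$ has $m$ minimal generators of degree $-2$, some number $g$ of
degree $-1$, and no others. The bundle $F$ has a monad as in \emph{(E)} of the
form
\[
0 \ra (3-m)\sco(-1) \ra (3m-3+g)\sco(1) \oplus (9-3m)\sco \ra
m\sco(2) \oplus g\sco(1) \ra 0\, .
\]
If $m \geq 2$ then $g = 0$.
\end{lemma}

\begin{proof}
We first show that $\tH^0(E_H) = 0$ for general $H$. Otherwise $E$ is an
extension \eqref{E:ext}, by Theorem~\ref{T:main}(a). Multiplication by $h_0$
then gives a morphism $E(-1) \ra \Omega_\piii(1) \subset 4\sco_\piii$, which is
injective on every line $L \not\subset H_0$. For $L = L_H$ this embeds
$\sco_L(1)$ into $4\sco_L$, which is absurd.

By \eqref{E:numbers} and Lemma~\ref{L:nosocle}, $\tH^1(F_H(l))$ and $M_l$ now
vanish for $l \leq -3$. Dually, $\tH^1(E_H(l)) = 0$ for $l \geq 0$. Moreover
$\tH^1(E(l)) \simeq \tH^2(F(-4-l))^\vee = 0$ for $l \leq -2$. So $\tH^1_\ast(E)$
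is generated by $\tH^1(E(-1))$, and $A = (3-m)\sco(-1)$ by \eqref{E:3-m}. For
$l \geq 0$ one has $\tH^2(F(l-2)) = \tH^3(F(l-3)) = 0$, so the Koszul complex of
$X_0, \ldots , X_3$ gives $M_l = S_1M_{l-1}$. Hence
$C = m\sco(2) \oplus g\sco(1)$.

The kernels of $B \ra C$ and $B^\vee \ra A^\vee$ have no non-zero section,
because $F$, $A$, $E$ and $C^\vee$ have none. As the matrices have no non-zero
constant entry, $B$ has no summand $\sco(j)$ with $j \geq 2$ or $j \leq -1$.
It is therefore determined by its rank $6 + g$ and its degree $3m - 3 + g$.
Finally, the summands $\sco(1)$ of $B$ map to zero in $g\sco(1)$, so
$(9-3m)\sco \ra g\sco(1)$ is onto. Three linear forms have a common zero, hence
$g = 0$ if $m \geq 2$.
\end{proof}

\section{The case $c_3 = 2$}\label{S:c32}

\begin{proposition}\label{P:c32}
If $c_3 = 2$ then $E$ is as in Theorem~\emph{\ref{T:main}(b)(ii)}.
\end{proposition}

\begin{proof}
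Here $d = 4$, so $a = 1$ by Remark~\ref{R:eta}(i) and
Proposition~\ref{P:degrees}. In other words, $\xi \colon S_1 \ra M_{-1}$ is
linear. Write $M_{-2} = k\zeta$. For any line $L$, the kernel of the map
$M_{-2} \ra 2M_{-1}$ defined by a basis of $I_L$ is a quotient of
$\tH^0(\sci_L \otimes F) = 0$. Hence $\dim S_1\zeta \geq 3$.

\vskip2mm

\noindent
{\bf Claim.}\quad $\xi$ \emph{is bijective}.

\vskip2mm

\noindent
Suppose that $\xi(h_0) = 0$ with $h_0 \neq 0$, and let $h$ be general. The form
$(\ell , \ell') \mapsto \langle \ell , \xi(\ell') \rangle_h$ on $S_1$ is
alternating. Its radical contains $I_{L_H} + kh_0$, which has dimension 3 by
Lemma~\ref{L:line}(c). So the form is zero, and
$\xi(S_1) \subseteq k\xi(h) + kh\zeta$ by Remark~\ref{R:eta}(ii). Being
primitive, $\xi$ has rank at least 2, so equality holds. Thus the fixed
2-dimensional space $\xi(S_1)$ contains $h\zeta$ for general $h$. This
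contradicts $\dim S_1\zeta \geq 3$ and proves the claim.

\vskip2mm

Define an endomorphism $\rho$ of $S_1$ by $\ell\zeta = \xi(\rho\ell)$. It has
rank at least 3, and
\[
h\, \xi(\rho^2h) = h\, (\rho h)\, \zeta = (\rho h)\, \xi(\rho h) = 0\, .
\]
For general $h$ this gives $\xi(\rho^2h) \in k\xi(h)$, that is,
$\rho^2h \in kh$. So $\rho^2$ is a scalar, which is non-zero because $\rho$ has
rank at least 3. Rescaling $\zeta$, we may assume that $\rho^2 = 1$.

It follows that $M_{-1} = S_1\zeta$. So $g = 0$, and the dual of the monad of
Lemma~\ref{L:monad} is
\[
0 \lra \sco_\piii(-2) \overset{\alpha}{\lra} 6\sco_\piii
\overset{\beta}{\lra} 2\sco_\piii(1) \lra 0\, .
\]
The six entries of $\alpha$ span the annihilator of $\zeta$ in $S_2$. Let
$U_+$, $U_-$ be the eigenspaces of $\rho$. For $\ell \in U_\pm$ one has
$\ell^2\zeta = \pm \ell\xi(\ell) = 0$, so the annihilator contains
$S^2U_+ \oplus S^2U_-$. The dimension of this sum is 6 if
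$\dim U_+ = \dim U_- = 2$, and larger otherwise. Hence we can choose coordinates
with $U_+ = \langle X_0, X_2 \rangle$, $U_- = \langle X_1, X_3 \rangle$, and a
basis of $6\sco_\piii$ in which $\alpha$ is as stated.

The entries of $\alpha$ generate all cubics, so they have $24 - 20 = 4$
independent linear relations, namely
\begin{align*}
u_0 &= (X_0, 0, X_2, 0, 0, 0), & u_2 &= (0, 0, X_0, 0, X_2, 0),\\
u_1 &= (0, X_1, 0, X_3, 0, 0), & u_3 &= (0, 0, 0, X_1, 0, X_3).
\end{align*}
The two rows of $\beta$ are combinations of these. At $[1:0:0:0]$, $\beta$ has
rank 2 while $u_1$ and $u_3$ vanish. After a change of basis of
$2\sco_\piii(1)$, the rows are therefore $u_0 + a_1u_1 + a_3u_3$ and
$u_2 + b_1u_1 + b_3u_3$. Since $\beta$ has rank 2 at $[0:1:0:0]$, one has
$a_1b_3 - a_3b_1 \neq 0$.
\end{proof}

\section{The case $c_3 = 4$}\label{S:c34}

\begin{proposition}\label{P:c34}
Under the assumption $(\ast)$, $c_3 \neq 4$.
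\end{proposition}

\begin{proof}
Suppose that $c_3 = 4$. By Lemma~\ref{L:monad}, $F = K/\sco_\piii(-1)$, where
$K$ is the kernel of an epimorphism
\[
3\sco_\piii(1) \oplus (U \otimes \sco_\piii) \lra 2\sco_\piii(2), \qquad
\dim U = 3\, .
\]
Let $\psi \colon 3\sco_\piii(1) \ra 2\sco_\piii(2)$ be its first component. The
sheaf $\scq := \Cok \psi$ is generated by $U$.

Since $\tH^0(K) = 0$, the columns of $\psi$ satisfy no relation of degree
$\leq 1$. Any three linear forms satisfy such a relation, so $\psi$ has generic
rank 2. Its $2 \times 2$ minors give a relation of degree 2, so they have no
common factor. Hence $\scq$ has support of dimension at most 1, and
\[
0 \lra \sco_\piii(-1) \lra 3\sco_\piii(1) \overset{\psi}{\lra} 2\sco_\piii(2)
\lra \scq \lra 0
\]
is exact. In particular, $\scq_H$ has length 3 for general $H$.

Let $Y$ be the degeneracy scheme of $\psi$, with the points where $\psi$
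vanishes removed. Locally, $Y$ is defined by two equations and
$\scq \simeq \sco_Y$. So $U$ defines a morphism $\phi \colon Y \ra \pii$. On the
normalization of the closure of a component of $Y_{\mathrm{red}}$, the pullback
of $\scq$ modulo torsion is a line bundle generated by $U$. It has positive
degree, being a quotient of $2\sco(2)$. So $\phi$ is constant on no component.
Hence its fibres are finite and, the characteristic being 0,
$\mathrm{d}\phi_y \neq 0$ for all but finitely many $y \in Y$.

Call a subscheme of $Y$ of length 2 \emph{contracted} if it lies in a fibre of
$\phi$. Let $Y^\circ \subseteq Y$ be the open set where
$\dim \Ker \mathrm{d}\phi_y \leq 1$.

\vskip2mm

\noindent
{\bf Claim 1.}\quad \emph{A general plane $H$ meets $Y$ only at points of
$Y^\circ$.}

\vskip2mm

\noindent
The scheme $Y \cap H$ has length at most 3 and is locally defined in $H$ by two
equations. So it is curvilinear, since the square of a maximal ideal needs three
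generators. At a point $y \in Y \cap H$ we thus have
$\dim \mathrm{T}_yY \leq 2$, and also $\mathrm{d}\phi_y \neq 0$.

\vskip2mm

\noindent
{\bf Claim 2.}\quad \emph{A general plane $H$ contains a contracted subscheme.}

\vskip2mm

\noindent
Let $L = L_H$. The sheaf $\scq_L$ has finite length $\lambda$. The image of
$\psi_L$ is a rank 2 quotient of $3\sco_L(1)$ of degree $4 - \lambda$. So
$\lambda \leq 2$ and $\Ker \psi_L \simeq \sco_L(\lambda - 1)$. The exact sequence
\[
0 \lra \sco_L(\lambda - 1) \lra K_L \lra U \otimes \sco_L \lra \scq_L \lra 0
\]
shows that the cokernel of $U \ra \tH^0(\scq_L)$ is
$\tH^1(K_L) \simeq \tH^1(F_L) \neq 0$. But $U$ generates $\scq_L$, so $\scq_L$ is
not killed by the maximal ideal of a point. As $\lambda \leq 2$, it follows that
$\scq_L \simeq \sco_Z$ for a subscheme $Z \subset Y \cap L$ of length 2, and that
$U \ra \tH^0(\scq_L)$ has rank 1. This means that $Z$ is contracted.

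\vskip2mm

The fibre of $\phi$ through a point $y \in Y^\circ$ is finite and has at most one
tangent direction at $y$. So $y$ lies on only finitely many contracted
subschemes, and those that meet $Y^\circ$ form a family of dimension at most 1.
Each of them lies in just one pencil of planes. The planes obtained in this way
form a family of dimension at most 2, which contradicts the two claims.
\end{proof}

\section{The case $c_3 = 6$}\label{S:c36}

We begin with a special case of the linear analogue of Vosper's theorem
(compare \cite[\S 2]{bsz}).

\begin{lemma}\label{L:vosper}
Let $P$ and $Q$ be $k$-subspaces of dimensions $3$ and $4$ of the function field
of a curve over $k$. If the span $PQ$ of the products has dimension $6$, then
$P$ and $Q$ have bases of the form $p, pt, pt^2$ and $q, qt, qt^2, qt^3$.
\end{lemma}

\begin{proof}
Let $t \notin k$, and let $W$ be a subspace of dimension $n \geq 1$ with
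$\dim(W + tW) \leq n + 1$. Then $W$ has a basis $w, wt, \ldots , wt^{n-1}$.
Indeed, put $W_j := \{w \mid w, wt, \ldots , wt^j \in W\}$. Then $W_{j+1}$ is the
kernel of $t^{j+1} \colon W_j \ra (W + tW)/W$, so $W_{n-1} \neq 0$.

Now fix a smooth point of the curve. The elements of $P$ whose order at this
point is not the minimal one form a 2-dimensional subspace
$P' = \langle p', p't \rangle$. The space $P'Q$ misses the elements of minimal
order of $PQ$. So $\dim(Q + tQ) \leq 5$, and $Q$ has a basis as stated. The
dimension of $P + tP + \cdots + t^jP$ increases strictly with $j$, because $t$ is
transcendental over $k$, and it equals 6 for $j = 3$. So $\dim(P + tP) = 4$, and
$P$ has a basis as stated.
\end{proof}

\begin{proposition}\label{P:c36}
If $c_3 = 6$ then $E$ is as in Theorem~\emph{\ref{T:main}(b)(i)}.
\end{proposition}

\begin{proof}
The dual of the monad of Lemma~\ref{L:monad} is an exact sequence
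\[
0 \lra P \otimes \sco_\piii(-2) \overset{\alpha}{\lra} R \otimes \sco_\piii(-1)
\lra E \lra 0\, ,
\]
with $\dim P = 3$, $\dim R = 6$. In particular $\tH^0(E_H) = 0$ for every plane.
Since $E$ is locally free, $\alpha$ is a bilinear map $P \times V \ra R$
satisfying the hypothesis of (D). So the products $pv$ span $R$, and we may view
$R^\vee$ as a subspace of $P^\vee \otimes S_1$.

\vskip2mm

\noindent
{\bf Claim.}\quad \emph{There are infinitely many planes $H_0$ with
$\tH^0(F_{H_0}(-1)) \neq 0$.}

\vskip2mm

\noindent
By Remark~\ref{R:eta}(iii) and (i), the general line $L_H$ lies in a plane $H_0$
with $\h^0(F_{H_0}) \geq 2$. By Lemma~\ref{L:line}(c), infinitely many planes
$H_0$ arise in this way. Two independent sections of $F_{H_0}$ have exterior
product zero, since $\bigwedge^2F_{H_0} \simeq E_{H_0}$. So they lie in a
saturated subsheaf of rank 1, which must be $\sco_{H_0}(j)$ with $j \geq 1$.

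\vskip2mm

The condition in the claim says that $\lambda \otimes h_0 \in R^\vee$ for some
non-zero $\lambda \in P^\vee$. So the closed set of such pairs
$([\lambda], [h_0])$ contains an irreducible curve $\Gamma$ on which $[h_0]$ is
not constant. The generic point of $\Gamma$ gives $k$-linear maps
\[
f_P \colon P \ra k(\Gamma), \quad f_V \colon V \ra k(\Gamma), \quad
f_R \colon R \ra k(\Gamma), \qquad f_R(pv) = f_P(p)f_V(v)\, ,
\]
where $f_P$ has rank $r \geq 1$ and $f_V$ has rank $s \geq 2$. Applying (D) to the
multiplication of $k(\Gamma)$, we get $\dim \Ker f_R \leq 7 - r - s$.

If $r < 3$, then $\Ker f_R$ contains $(\Ker f_P)V$, whose dimension is at least
$6 - r$ by (D). This is impossible since $s \geq 2$. So $r = 3$ and
$\dim \Ker f_R \leq 4 - s$. If $s < 4$, then $\Ker f_R$ contains $P(\Ker f_V)$,
whose dimension is at least $6 - s$, which is again impossible. Hence $s = 4$
and all three maps are injective.

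By Lemma~\ref{L:vosper}, $P$, $V$ and $R$ have bases
$(p_i)_{0 \leq i \leq 2}$, $(v_j)_{0 \leq j \leq 3}$ and
$(w_l)_{0 \leq l \leq 5}$ with $p_iv_j = w_{i+j}$. In the coordinates dual to
$(v_j)$ this reads $\alpha(p_i) = \sum_j X_jw_{i+j}$, which is the required
matrix.
\end{proof}

Part (a) of Theorem~\ref{T:main} was proved in Corollary~\ref{C:parta}. Under the
hypotheses of part (b), the same corollary gives $(\ast)$, so
$c_3 \in \{2, 4, 6\}$ by Proposition~\ref{P:degrees}.
Propositions~\ref{P:c32}, \ref{P:c34} and \ref{P:c36} complete the proof.

\begin{thebibliography}{99}

\bibitem{ao}
V. Ancona and G. Ottaviani, \emph{Unstable hyperplanes for Steiner bundles and
multidimensional matrices}, Adv. Geom. \textbf{1} (2001), 165--192.

\bibitem{bsz}
C. Bachoc, O. Serra and G. Z\'{e}mor, \emph{An analogue of Vosper's theorem for
extension fields}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017),
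423--452; arXiv:1501.00602.

\bibitem{ba}
W. Barth, \emph{Some properties of stable rank-2 vector bundles on $\p_n$},
Math. Ann. \textbf{226} (1977), 125--150.

\bibitem{bh}
W. Barth and K. Hulek, \emph{Monads and moduli of vector bundles}, Manuscripta
Math. \textbf{25} (1978), 323--347.

\bibitem{co}
I. Coand\u{a}, \emph{Stable rank 3 vector bundles on $\piii$ with $c_1 = 0$,
$c_2 = 3$}, arXiv:2103.11723 (2021).

\bibitem{ehv}
L. Ein, R. Hartshorne and H. Vogelaar, \emph{Restriction theorems for stable
rank 3 vector bundles on $\p^n$}, Math. Ann. \textbf{259} (1982), 541--569.

\bibitem{eg}
Ph. Ellia and L. Gruson, \emph{A restriction theorem for stable rank two vector
bundles on $\piii$}, arXiv:1409.3789 (2014).

\bibitem{ha}
R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980),
121--176.

\bibitem{hu}
C. Huneke and B. Ulrich, \emph{General hyperplane sections of algebraic
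varieties}, J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem{oss}
C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex
projective spaces}, Progr. Math. \textbf{3}, Birkh\"{a}user, 1980.

\bibitem{sp2}
H. Spindler, \emph{Ein Satz \"{u}ber die Einschr\"{a}nkung holomorpher
Vektorb\"{u}ndel auf $\p^n$ mit $c_1 = 0$ auf Hyperebenen}, J. reine angew.
Math. \textbf{327} (1981), 93--118.

\bibitem{st}
R. Strano, \emph{A characterization of complete intersection curves in
$\piii$}, Proc. Amer. Math. Soc. \textbf{104} (1988), 711--715.

\bibitem{val}
J. Vall\`{e}s, \emph{Nombre maximal d'hyperplans instables pour un fibr\'{e} de
Steiner}, Math. Z. \textbf{233} (2000), 507--514.

\end{thebibliography}

\end{document}
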